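\documentclass[amsmath,amssymb,12pt,prd,nofootinbib]{revtex4}

\begin{document}

\title{The fate of interacting entropy-corrected new agegraphic dark energy in Brans-Dicke cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Karami et al.\ \cite{Karami} obtained phantom crossing for entropy-corrected new agegraphic dark energy by assuming that the Brans-Dicke field is a power of the scale factor. We remove this assumption and determine the late-time behaviour of the complete field equations, with radiation, curvature and interaction, for every $\omega>0$. The result is global in the initial data for flat and open universes, and holds under an explicit curvature bound for closed ones. The dark energy always ends in the phantom regime. The fate of the universe is decided by a critical interaction strength, $b_c^2=\sqrt{1+4/(3\omega)}$. Below it the expansion becomes de Sitter and the ratio of dark matter to dark energy tends to $b^2/(b_c^2-b^2)$. At the threshold the Hubble rate diverges in infinite time, and above it there is a big rip. For large $\omega$ and weak interaction we show that there is exactly one future crossing, and we find its epoch. We also show that the power-law field is never exact for $\omega\neq12/7$, and that an entropy proportional to a power of the area larger than one always leads to a big rip.
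\end{abstract}

\maketitle

\section{Introduction}

Supernova observations \cite{SN} show that the cosmic expansion is accelerating, and the origin of the dark energy (DE) behind this remains unknown. One proposal starts from the K\'arolyh\'azy uncertainty relation, which assigns an energy density of order $M_P^2/t^2$ to metric fluctuations on a time scale $t$ \cite{Karolyhazy}. Cai \cite{Cai} took $t$ to be the age of the universe and obtained the agegraphic DE (ADE). Wei and Cai \cite{WeiCai} used the conformal age instead, which defines the new ADE (NADE),
\begin{equation}
\rho_\Lambda=\frac{3n^2M_P^2}{\eta^2},\qquad \eta=\int\frac{{\rm d}t}{a}.
\end{equation}
With $a=1$ today, their fit in Einstein gravity gave $n\simeq2.7$ \cite{WeiCaiFit}. Logarithmic corrections to the entropy-area law turn this into the entropy-corrected NADE (ECNADE) \cite{Wei,Karami},
\begin{equation}
\rho_\Lambda=\frac{3n^2M_P^2}{\eta^2}+\frac{\alpha\ln(M_P^2\eta^2)+\beta}{\eta^4}.\label{ecnade}
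\end{equation}

In Brans-Dicke theory \cite{BD} the Planck mass is set by a scalar field $\phi$, so $\rho_\Lambda$ can grow with time. Sheykhi \cite{Sheykhi} and Liu and Zhang \cite{LiuZhang} observed that the equation of state (EoS) parameter of NADE can then cross $w_\Lambda=-1$. Karami et al.\ \cite{Karami} extended this to ECNADE with radiation, curvature and an interaction with dark matter (DM). These works all follow Ref.~\cite{BP} in imposing $\phi\propto a^\varepsilon$ with constant $\varepsilon$. Kumar and Singh \cite{KS} imposed a logarithmic law instead, and found that noninteracting NADE ends at $w_\Lambda=-1$. The predicted future thus depends on the law that is imposed. In fact there is no freedom to impose one, because $\phi$ has its own field equation. Yadav \cite{Yadav} raised this objection for Tsallis holographic DE.

For the original ADE, Farajollahi et al.\ \cite{Fara} studied the phase space under the power-law assumption. The work closest to ours in method is that of Liu, Zhai, Xiao and Liu \cite{LZXL}. They treated ${\rm d}\ln\phi/{\rm d}\ln a$ as a dynamical variable for the original ADE, in a flat universe without radiation or entropy corrections, and found scaling attractors by linearization and numerical integration. Phase portraits are also known for Brans-Dicke cosmology with a barotropic fluid or a cosmological constant \cite{phase}. We know of no global result for the conformal-age models.

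In this paper we solve the late-time problem for the model of Ref.~\cite{Karami} with no assumption on the form of $\phi$ and no linearization. We first obtain bounds that hold for any interaction strength. We then find the final state in the noninteracting and interacting cases, and finally locate the phantom crossing.

\section{ECNADE in Brans-Dicke theory}

We use the Jordan-frame action
\begin{equation}
S=\int{\rm d}^4x\sqrt{-g}\Big(-\frac{\phi^2R}{8\omega}+\frac12g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi+L_M\Big),\qquad\omega>0.
\end{equation}
For a Friedmann-Robertson-Walker metric with dimensionless scale factor $a$ and curvature constant $k$, the field equations are
\begin{gather}
\frac{3\phi^2}{4\omega}\Big(H^2+\frac{k}{a^2}\Big)-\frac{\dot\phi^2}{2}+\frac{3H\phi\dot\phi}{2\omega}=\rho,\label{BD1}\\
-\frac{\phi^2}{4\omega}\Big(2\frac{\ddot a}{a}+H^2+\frac{k}{a^2}\Big)-\frac{H\phi\dot\phi}{\omega}-\frac{\phi\ddot\phi}{2\omega}-\frac{1+\omega}{2\omega}\dot\phi^2=p,\label{BD2}\\
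\ddot\phi+3H\dot\phi-\frac{3}{2\omega}\Big(\frac{\ddot a}{a}+H^2+\frac{k}{a^2}\Big)\phi=0,\label{BD3}
\end{gather}
where $\rho=\rho_r+\rho_m+\rho_\Lambda$ and $p=\rho_r/3+w_\Lambda\rho_\Lambda$. The balance equations are
\begin{equation}
\dot\rho_r+4H\rho_r=0,\qquad\dot\rho_m+3H\rho_m=Q,\qquad\dot\rho_\Lambda+3H(1+w_\Lambda)\rho_\Lambda=-Q,\label{bal}
\end{equation}
with $Q=3b^2H(\rho_m+\rho_\Lambda)$. Putting $M_P^2=\phi^2/4\omega$ in Eq.~(\ref{ecnade}) gives
\begin{equation}
\rho_\Lambda=\frac{3n^2y\,\gamma(y)}{\eta^4},\qquad y=\frac{\phi^2\eta^2}{4\omega},\label{rho}
\end{equation}
where for ECNADE
\begin{equation}
\gamma(y)=1+\frac{\alpha\ln y+\beta}{3n^2y}.\label{gamma}
\end{equation}
Here $y$ measures the area of the cutoff surface in Planck units, and $y\gamma$ measures its entropy. Most of our argument works for any $C^2$ function $\gamma$ such that
\begin{equation}
\mu(y)\equiv1+\frac{{\rm d}\ln\gamma}{{\rm d}\ln y}\longrightarrow\delta\in[1,\infty)\qquad(y\to\infty).
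\end{equation}
ECNADE has $\delta=1$. The Tsallis-Cirto and Barrow entropies \cite{TB} correspond to $\gamma\propto y^{\delta-1}$.

Let a prime denote the derivative with respect to $x=\ln a$, and define
\begin{equation}
c=\frac{2\omega}{3},\quad B=\frac{3b^2}{2},\quad\varepsilon=\frac{\phi'}{\phi},\quad\theta=\frac{\eta'}{\eta}=\frac{1}{aH\eta},\quad s=\varepsilon+\theta=\frac{y'}{2y},\quad u=\frac{\rho_m}{\rho_\Lambda}.
\end{equation}
As in Ref.~\cite{LZXL}, $\varepsilon$ is an unknown function. Since $(\ln\rho_\Lambda)'=2\mu s-4\theta$, Eqs.~(\ref{bal}) give
\begin{gather}
w_\Lambda=-1+\tfrac23\big[2\theta-\mu s-B(1+u)\big],\label{w}\\
u'=2B-(3-2B+2\mu s-4\theta)\,u.\label{u}
\end{gather}
For constant $\varepsilon$, Eq.~(\ref{w}) is the EoS parameter of Ref.~\cite{Karami}.

With $\rho_{\rm cr}=3\phi^2H^2/4\omega$, $\Omega_i=\rho_i/\rho_{\rm cr}$ and $\Omega_k=k/(aH)^2$, Eq.~(\ref{BD1}) reads
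\begin{equation}
F=\Omega_r+\Omega_m+\Omega_\Lambda-\Omega_k,\qquad\Omega_\Lambda=n^2\gamma a^2\theta^2,\qquad\Omega_k=k\eta^2\theta^2,\label{fried}
\end{equation}
where
\begin{equation}
F=1+2\varepsilon-c\varepsilon^2=\frac{1+c-(1-c\varepsilon)^2}{c}\le F_0\equiv1+\frac1c.\label{F}
\end{equation}
Using $\rho-3p=4\rho+\rho'$, the normalized trace is
\begin{equation}
T\equiv\frac{\rho-3p}{2\rho_{\rm cr}}=\big(\tfrac12+B\big)\Omega_m+(2+B+\mu s-2\theta)\,\Omega_\Lambda.\label{T}
\end{equation}
Let $q=-1-H'/H$ be the deceleration parameter, and put $X=\ddot\phi/(H^2\phi)=\varepsilon'+\varepsilon^2-(1+q)\varepsilon$. Subtracting three times Eq.~(\ref{BD2}) from Eq.~(\ref{BD1}) gives $T=1-q+\Omega_k+X+3\varepsilon+(1+c)\varepsilon^2$. Equation~(\ref{BD3}) is $1-q+\Omega_k=c(X+3\varepsilon)$. Solving these two relations, we obtain
\begin{gather}
q=1+\Omega_k+c\varepsilon^2-\frac{c}{1+c}T,\label{q}\\
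\varepsilon'=\frac{1-c\varepsilon}{1+c}T-(F-\Omega_k)\varepsilon.\label{eps}
\end{gather}
Since $\theta'=\theta(q-\theta)$, it follows that
\begin{equation}
s'=\frac{1-cs}{1+c}T-(F-\Omega_k)s+\theta(2+2\varepsilon-\theta).\label{s}
\end{equation}
We now have a closed first-order system for $(\phi,\varepsilon,H,\eta,\rho_m,\rho_r)$. It preserves the constraint (\ref{fried}), because ${\cal C}=H^2(F+\Omega_k-\Omega_r-\Omega_m-\Omega_\Lambda)$ obeys ${\cal C}'=-(4+2\varepsilon){\cal C}$.

Take data satisfying the constraint at some $a_1=e^{x_1}$, with $y=y_1$, with $H,\phi,\eta>0$ and with $\rho_m,\rho_r\ge0$. We call the data, and the solution, \emph{admissible} if
\begin{itemize}
\item[(A1)] $\gamma_1\equiv\inf_{y\ge y_1}\gamma(y)>0$;
\item[(A2)] $s\ge0$ at $a_1$;
\item[(A3)] when $k>0$, the quantity $D\equiv n^2\gamma_1a^2-k\eta^2$ exceeds $F_0$ at $a_1$.
\end{itemize}
For ECNADE, (A1) says that $y_1$ lies beyond any zero of the DE density. Condition (A2) says that the area $y$ is not decreasing initially. We show below that for $k\le0$ it follows from the meaning of $\eta$. At the present epoch $\gamma\simeq1$, and (A3) becomes
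\begin{equation}
n^2\Big(1-\frac{\Omega_k}{\Omega_\Lambda}\Big)>1+\frac{3}{2\omega}.
\end{equation}
It plays the part of the curvature restriction in Wald's no-hair theorem \cite{Wald}. For $n=2.7$ and the Cassini bound $\omega>4\times10^4$ \cite{Cassini}, it allows $\Omega_k$ up to $0.86\,\Omega_\Lambda$. For these values and $\Omega_\Lambda\simeq0.7$ we have $\theta\simeq0.3$, while $F>0$ forces $|\varepsilon|<0.007$. Present-day data are therefore admissible.

\emph{Global bounds.} Consider an interval starting at $x_1$ on which $s\ge0$ and, if $k>0$, $D\ge F_0$. There $y\ge y_1$, so $\rho_\Lambda>0$, and $u\ge0$ by Eq.~(\ref{u}). Equation~(\ref{fried}) gives
\begin{equation}
F_0\ge F\ge D\theta^2>0.\label{key}
\end{equation}
Hence $\varepsilon$ is bounded and $\varepsilon>-1/2$. If $k>0$, then $\theta\le1$ and
\[
D'=2n^2\gamma_1a^2-2\theta k\eta^2\ge2D,
\]
so $D$ cannot fall to $F_0$. At a zero of $s$ we have $\theta=-\varepsilon<1/2$. Then $T>0$ by Eq.~(\ref{T}), and
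\begin{equation}
s'=\frac{T}{1+c}+\theta(2-3\theta)>0.\label{barrier}
\end{equation}
So $s$ cannot become negative either, and both inequalities hold as long as the solution exists.

For either sign of $k$ we now have $D\ge{\rm const}\times a^2$ with a positive constant. Put $f_i=\Omega_i/F$, $\kappa=\Omega_k/F$ and $\tau=T/F$. By Eq.~(\ref{key}), $\theta=O(1/a)$, so $\eta$ increases to a finite limit $\eta_\infty$. Also $|\kappa|\le|k|\eta^2/D$, and $\rho_\Lambda\ge3n^2y_1\gamma_1/\eta_\infty^4$. Therefore
\begin{equation}
\theta=O(a^{-1}),\qquad\kappa=O(a^{-2}),\qquad f_r=O(a^{-4}),\qquad f_m+f_\Lambda=1+O(a^{-2}).\label{decay}
\end{equation}
Since $\mu$ is bounded on $[y_1,\infty)$, so are $\tau$, $q$ and $s'$ along the solution. In particular $\ln H$ and $\ln\phi$ have bounded derivatives. Thus an admissible solution exists for all $a\ge a_1$ and never stops expanding.

\emph{Condition (A2) for flat and open universes.} Let $k\le0$ and $\delta<4$, and assume (A1). Suppose that $\eta$ really is the conformal age. By this we mean that the solution extends back to $a\to0$ with $H>0$, $\rho_m,\rho_r\ge0$ and $\eta\to0$.

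Assume that $s(x_1)<0$. At a last zero of $s$ before $x_1$ we would have $y>y_1$, and so $s'>0$ by Eq.~(\ref{barrier}), which is impossible. Hence throughout the past $y\ge y_1$, $-1/2<\varepsilon<s<0$, $\theta<1/2$ and $0<\Omega_\Lambda\le F_0$. In Eq.~(\ref{s}) the second term is then positive and the third exceeds $\theta/2$. For the first term we use
\[
T\ge[2+2\varepsilon+(\mu-2)s]\,\Omega_\Lambda\ge[1+(\mu-2)s]\,\Omega_\Lambda.
\]
Choose $Y\ge y_1$ with $\mu\le4$ for $y\ge Y$. Where $y\ge Y$ we have $T\ge0$. On the remaining set $T\ge-{\rm const}\times|s|$, and $\int|s|\,{\rm d}x\le\frac12\ln(Y/y_1)$ there because $y$ is monotone. Integrating Eq.~(\ref{s}) now gives $\int_{-\infty}^{x_1}\theta\,{\rm d}x<\infty$, which contradicts $\eta\to0$. So (A2) holds automatically.

\emph{Growth of the scalar field.} Write Eq.~(\ref{eps}) as
\begin{equation}
\varepsilon'=F\Big[\frac{1-c\varepsilon}{1+c}\,\tau-(1-\kappa)\varepsilon\Big].\label{eps2}
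\end{equation}
Suppose that the increasing function $y$ were bounded. Then $\int s\,{\rm d}x<\infty$, and $s\to0$ because $s'$ is bounded. Hence $\varepsilon\to0$ and $F\to1$. But Eqs.~(\ref{T}) and (\ref{decay}) would give $\tau\ge\frac12+o(1)$, so that $\liminf\varepsilon'>0$. This is a contradiction. Therefore $y\to\infty$ and $\mu\to\delta$. Eventually $\mu s\ge0$, and again $\tau\ge\frac12+o(1)$.

For large $x$, then, $|\kappa|\le1/2$ and $\tau$ lies between $1/4$ and a constant. We can choose $0<e_1<e_2<1/c$ so that the bracket in Eq.~(\ref{eps2}) is above a positive constant for $\varepsilon\le e_1$, and below a negative constant for $\varepsilon\ge e_2$. Outside $[e_1,e_2]$, $\varepsilon$ moves monotonically toward this interval. The concave function $F(\varepsilon)$ stays bounded away from zero on the way. Hence for all large $x$
\begin{equation}
0<e_1\le\varepsilon\le e_2<1/c,\qquad F>1.\label{trap}
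\end{equation}
By Eq.~(\ref{w}), this already shows that every admissible solution ends in the phantom regime.

Two more relations will be needed. With $f=u/(1+u)$, Eqs.~(\ref{T}) and (\ref{decay}) give
\begin{equation}
\tau=2+B+\delta\varepsilon-\big(\tfrac32+\delta\varepsilon\big)f+o(1).\label{tau}
\end{equation}
If $\varepsilon$ and $\tau$ converge, Eq.~(\ref{eps2}) requires $(1-c\varepsilon_\infty)\tau_\infty=(1+c)\varepsilon_\infty$. Equations~(\ref{F}) and (\ref{q}) then yield
\begin{equation}
q\to q_\infty=1+\varepsilon_\infty-\tau_\infty.\label{qinf}
\end{equation}
When $q_\infty<-1$, $H$ grows at least as a positive power of $a$, so $\int{\rm d}x/H$ converges. Both $a$ and $H$ then diverge at a finite time, which is a big rip \cite{rip}.

\subsection{Noninteracting case}

For $b=0$ we have $u=O(a^{-3})$, since $\rho_\Lambda$ is bounded below. Equations~(\ref{eps2}) and (\ref{tau}) give
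\begin{equation}
(1+c)\varepsilon'=F[\Psi_\Lambda(\varepsilon)+o(1)],\qquad\Psi_\Lambda(e)=(1-ce)(2+\delta e)-(1+c)e.
\end{equation}
On $(0,1/c)$ the function $\Psi_\Lambda(e)/e$ decreases strictly from $+\infty$ to $-(1+c)$. It therefore has a single zero, which we call $\varepsilon_*$. By Eq.~(\ref{trap}), outside any neighbourhood of $\varepsilon_*$ the variable $\varepsilon$ eventually moves toward it at a speed bounded below. Thus
\begin{equation}
\varepsilon\to\varepsilon_*,\qquad w_\Lambda\to-1-\tfrac23\delta\varepsilon_*,\qquad q\to-1-(\delta-1)\varepsilon_*.
\end{equation}
For ECNADE the equation for $\varepsilon_*$ is $\omega\varepsilon_*(\varepsilon_*+3)=3$. Every admissible solution therefore satisfies
\begin{equation}
\varepsilon\to\varepsilon_*=\frac32\Big(\sqrt{1+\frac{4}{3\omega}}-1\Big),\qquad w_\Lambda\to-\sqrt{1+\frac{4}{3\omega}},\qquad H\to\frac{n}{\eta_\infty\sqrt{F(\varepsilon_*)}}.\label{nonint}
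\end{equation}

The final EoS parameter does not depend on $n$, $\alpha$, $\beta$, $k$ or the initial data. The DE density grows without bound, but $\phi^2$ grows at the same rate and the expansion becomes de Sitter. For large $\omega$ we have $\omega\varepsilon_*=1-1/(3\omega)+O(\omega^{-2})$. This derives the relation $\varepsilon\omega\sim1$ that was assumed in Refs.~\cite{BP,Karami} and seen numerically for the original ADE in Ref.~\cite{LZXL}. As $\omega\to\infty$ we recover the Einstein value $w_\Lambda\to-1$ \cite{WeiCai}.

\subsection{Interacting case}

For $b\ne0$ the variables $\varepsilon$ and $u$ remain coupled, and we must rule out persistent oscillations. Let $\underline\varepsilon$ and $\overline\varepsilon$ be the lower and upper limits of $\varepsilon$. Both lie in $(0,1/c)$.

For a constant $e>0$, any nonnegative solution of $v'=2B-(3-2B+2\delta e)v$ satisfies
\[
\frac{v}{1+v}\to\hat f(e)\equiv\min\Big\{1,\frac{B}{\frac32+\delta e}\Big\}.
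\]
The coefficient in parentheses in Eq.~(\ref{u}) is $3-2B+2\delta\varepsilon+o(1)$. Comparing $u$ with such solutions, and using the continuity of $\hat f$, we get
\begin{equation}
\hat f(\overline\varepsilon)\le\liminf f\le\limsup f\le\hat f(\underline\varepsilon).\label{comp}
\end{equation}

We now use the fluctuation lemma \cite{HHG}. It states that for a bounded differentiable function $g$ on a half-line there are points $x_j\to\infty$ with $g'(x_j)\to0$ and $g(x_j)\to\limsup g$, and likewise for $\liminf g$. Evaluate Eq.~(\ref{eps2}) along these two sequences for $g=\varepsilon$. The expression (\ref{tau}) decreases with $f$, and $1-c\varepsilon>0$. Hence Eq.~(\ref{comp}) gives
\begin{equation}
\Psi(\overline\varepsilon)\ge0\ge\Psi(\underline\varepsilon),\qquad\Psi(e)=(1-ce)\max\big\{2+\delta e,\tfrac12+B\big\}-(1+c)e.\label{squeeze}
\end{equation}
On $(0,1/c)$ we have $\Psi=\max\{\Psi_\Lambda,\Psi_m\}$, where $\Psi_m(e)=-K(e-\varepsilon_m)$ and
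\begin{equation}
K=1+c\big(\tfrac32+B\big),\qquad\varepsilon_m=\frac{1+3b^2}{2[1+\omega(1+b^2)]}.
\end{equation}
At $b=0$, $\varepsilon_m$ is the exponent of the classical dust solution \cite{BD}. The function $\Psi$ is positive below $\max\{\varepsilon_*,\varepsilon_m\}$ and negative above it. So Eq.~(\ref{squeeze}) implies $\overline\varepsilon\le\max\{\varepsilon_*,\varepsilon_m\}\le\underline\varepsilon$. Therefore
\begin{equation}
\varepsilon\to\varepsilon_\infty=\max\{\varepsilon_*,\varepsilon_m\},\qquad f\to\hat f(\varepsilon_\infty),\qquad\tau\to\max\big\{2+\delta\varepsilon_\infty,\tfrac12+B\big\}.\label{limits}
\end{equation}
The sign of $\Psi_m(\varepsilon_*)$ shows that $\varepsilon_m<\varepsilon_*$ exactly when
\begin{equation}
b^2<b_c^2\equiv1+\tfrac23\delta\varepsilon_*.
\end{equation}

Equations~(\ref{qinf}) and (\ref{limits}) give $q_\infty\le-1-(\delta-1)\varepsilon_\infty$. Together with the noninteracting result, this shows that \emph{for $\delta>1$ every admissible solution ends in a big rip, whatever the value of $b$}. From now on we consider ECNADE, for which $\delta=1$, $\gamma\to1$ and, by Eq.~(\ref{fried}),
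\begin{equation}
H^2=\frac{n^2(1+u)}{\eta_\infty^2F(\varepsilon_\infty)}\,[1+o(1)].\label{H}
\end{equation}

If $b^2<b_c^2$, then $f\to b^2/b_c^2<1$, $q\to-1$, and $H$ has a finite positive limit. If $b^2>b_c^2$, then $\Psi_\Lambda(\varepsilon_m)<0=\Psi_m(\varepsilon_m)$, which means $B>\frac32+\varepsilon_m$. In this case $f\to1$ and $q_\infty=\frac12-B+\varepsilon_m<-1$.

At the threshold, $B=\frac32+\varepsilon_*$ and $\varepsilon_m=\varepsilon_*$. Here $u\to\infty$ while $q\to-1$, so we need the growth rate of $u$. By Eq.~(\ref{trap}), $y$ grows at least as a power of $a$. Hence $\mu-1$, $\theta$, $\kappa$ and $f_r$ are all $O(a^{-\nu})$ for some $\nu>0$. With $\chi=\varepsilon-\varepsilon_*$, Eqs.~(\ref{u}) and (\ref{eps2}) become
\begin{gather*}
u'=2B-2[\chi+O(a^{-\nu})]u,\\
\chi'=\frac{F}{1+c}\Big[-K\chi+\frac{(1-c\varepsilon)(\frac32+\varepsilon)}{1+u}+O(a^{-\nu})\Big].
\end{gather*}
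The first equation gives $u'/(1+u)\to0$, so $ua^{-\nu}\to0$. The product $V=(1+u)\chi$ then obeys
\[
V'=\frac{F(\varepsilon_*)}{1+c}\big\{-[K+o(1)]V+(1-c\varepsilon_*)B+o(1)\big\}.
\]
Thus $V\to(1-c\varepsilon_*)B/K$ and $u'\to4cB^2/K>0$. By Eq.~(\ref{H}), $H^2$ grows linearly in $\ln a$, so $H$ grows linearly in $t$. Moreover $\chi$ and $\tau-\tau_\infty$ are $O(1/u)$, so $1+q=O(1/u)$ and $\dot H$ stays bounded. This behaviour is known as the little sibling of the big rip \cite{sibling}.

We have now proved our main result. \emph{For every $\omega>0$, all $n>0$, $\alpha$, $\beta$ and $k$, and all admissible data, the ECNADE universe has the following limits as $a\to\infty$, where $b_c^2=\sqrt{1+4/(3\omega)}$:}
\begin{equation}
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c|l}
 &\ \varepsilon\ &u&w_\Lambda&q&\ \text{fate}\\ \hline
0\le b^2<b_c^2\ &\varepsilon_*&\ \dfrac{b^2}{b_c^2-b^2}\ &\ -\dfrac{b_c^4}{b_c^2-b^2}\ &-1&\ \text{de Sitter expansion}\\
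b^2=b_c^2&\varepsilon_*&\infty&-\infty&-1&\ H\sim{\rm const}\times t\\
b^2>b_c^2&\varepsilon_m&\infty&-\infty&\ \dfrac{1-3b^2}{2}+\varepsilon_m\ &\ \text{big rip}
\end{array}\label{main}
\end{equation}
Conversely, an expanding solution with nonnegative densities, bounded $\eta$ and these limits satisfies (A1)--(A3) at late times. So the solutions that become admissible at some time form the whole basin of attraction. In Einstein gravity the threshold is $b_c^2=1$. For $1\le b^2<b_c^2$ the scalar field therefore prevents a divergence of $H$ that would otherwise occur.

We can now test the laws that have been imposed on $\phi$. The equations are analytic, so an analytic law that holds on an interval of an admissible solution holds for all larger $a$. The logarithmic law of Ref.~\cite{KS} has $\varepsilon\to0$, and is excluded by Eq.~(\ref{trap}). For a power law we must have $\varepsilon\equiv\varepsilon_\infty\in[\varepsilon_*,1/c)$, and Eq.~(\ref{BD3}) becomes
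\[
\tfrac12(1-c\varepsilon)(H^2)'=[c\varepsilon(\varepsilon+3)-2]H^2-k/a^2.
\]
Thus $H^2$ is a linear combination of $a^\sigma$ and $a^{-2}$, where $\sigma\ge0$ vanishes only if $\varepsilon=\varepsilon_*$. By Eq.~(\ref{BD1}), $\rho_m+\rho_\Lambda$ is a combination of $a^{2\varepsilon+\sigma}$, $a^{2\varepsilon-2}$ and $a^{-4}$. By Eq.~(\ref{bal}), $\rho_m$ is a combination of these and $a^{-3}$. Hence
\[
\gamma/\eta^2\propto\rho_\Lambda/\phi^2={\rm const}\times a^\sigma+O(a^{-2}).
\]
The left side has a finite positive limit, so $\sigma=0$. It follows that $H=H_\infty+O(a^{-2})$, with $H_\infty>0$ by Eq.~(\ref{H}), and that $\eta=\eta_\infty-1/(H_\infty a)+O(a^{-3})$. Therefore
\[
\gamma-1=-\frac{2}{H_\infty\eta_\infty a}+O(a^{-2}).
\]
Since $y\sim{\rm const}\times a^{2\varepsilon_*}$, this contradicts Eq.~(\ref{gamma}) unless $\alpha=0$ and $2\varepsilon_*=1$, that is, $\omega=12/7$. For every other $\omega$, \emph{no admissible solution has $\phi\propto a^\varepsilon$ on any interval}. The power law is valid only in the asymptotic sense of Eq.~(\ref{main}).

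Equation~(\ref{main}) also bears on the coincidence problem. This form of $Q$ was designed to produce a constant density ratio \cite{Chimento}. In Ref.~\cite{Karami} the stationary ratio was expressed through $w_\Lambda$, which itself depends on $u$. We have shown that $u$ tends to a finite positive constant, independent of the admissible data, if and only if $0<b^2<b_c^2$. In that range
\begin{equation}
w_{\Lambda\infty}=-(1+u_\infty)\sqrt{1+\frac{4}{3\omega}}.\label{coinc}
\end{equation}
A final ratio of order unity thus requires a strongly phantom DE. For large $\omega$, the value $b^2=1/4$ suggested in Ref.~\cite{Karami} gives $u_\infty\simeq1/3$ and $w_{\Lambda\infty}\simeq-4/3$.

\subsection{Epoch of the phantom crossing}

Finally we locate the crossing when $\lambda\equiv1/\omega+B$ is small, allowing $b=0$. Fix $n$, $\alpha$, $\beta$, $k$ and the initial values of $a$, $\eta$, $y$, $\rho_m$ and $\rho_r$. Assume (A1), that $D>1$ initially if $k>0$, and that $|\mu-1|\le1/2$ for $y\ge y_1$. The initial $\varepsilon$ may be any number with $F\ge1/2$, and the constraint then fixes $H$. All constants below are uniform in this $\varepsilon$, in $a\ge a_1$ and in small $\lambda$.

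Since $F>0$ implies $\varepsilon=O(\omega^{-1/2})$, while the initial $\theta$ is bounded below, the data are admissible for small $\lambda$. The bounds (\ref{decay}) hold uniformly. Equation~(\ref{u}) gives $u'\le2B-(2-4\theta)u$, and $\int\theta\,{\rm d}x$ is bounded. Hence
\[
u=O(B+a^{-2}),\qquad\tau=2+O(\xi),\qquad\xi\equiv\sqrt\lambda+1/a.
\]
Choose a fixed $a_2$ beyond which $\tau>1$ and $|\kappa|<1/2$. By Eqs.~(\ref{F}) and (\ref{eps2}), $F'/F=O(1)$ everywhere, and beyond $a_2$ we have $F'>0$ whenever $F<1$. So $F$ has a uniform positive lower bound.

Beyond $a_2$, Eq.~(\ref{eps2}) takes the form $\varepsilon'=-\Gamma(\varepsilon-\hat\varepsilon)$, with
\[
\Gamma=F\Big(\frac{c\tau}{1+c}+1-\kappa\Big)=F[3+O(\xi)],\qquad\hat\varepsilon=\frac{\tau}{c\tau+(1+c)(1-\kappa)}=\frac{1+O(\xi)}{\omega}.
\]
Since $\Gamma\ge\Gamma_0$ for a constant $\Gamma_0>0$, integration gives $\varepsilon=O(\omega^{-1}+\omega^{-1/2}a^{-\Gamma_0})$. Hence $F=1+O(\sqrt\lambda+a^{-2\Gamma_0})$, and after enlarging $a_2$ we have $2\le\Gamma\le4$. A second integration gives
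\begin{equation}
|\varepsilon-1/\omega|+|\varepsilon'|=O\big(\xi/\omega+\omega^{-1/2}a^{-2}\big).\label{track}
\end{equation}
This also holds for $a\le a_2$, where $\varepsilon$ and $\varepsilon'$ are $O(\omega^{-1/2})$. Inserting it in Eq.~(\ref{w}), we find
\begin{equation}
W\equiv\tfrac32(1+w_\Lambda)=(2-\mu)\theta-\Big(\frac\mu\omega+B\Big)+O\big(\sqrt\lambda\,(\lambda+1/a)\big).\label{W}
\end{equation}

The quantity $1/f_\Lambda=1+u+\rho_r/\rho_\Lambda-k\eta^2/(n^2\gamma a^2)$ is bounded. So $a\theta=\sqrt{Ff_\Lambda/\gamma}/n$ lies between two positive constants. Equation~(\ref{W}) then gives constants $0<C_1<C_2$ such that $W>0$ for $a\le C_1/\lambda$ and $W<0$ for $a\ge C_2/\lambda$.

Between these two values, $\theta$ is of exact order $\lambda$. There the estimates above give $\Omega_\Lambda=1+O(\lambda)$, $q=-1+O(\sqrt\lambda)$, $\varepsilon'=O(\lambda^{3/2})$ and $s,u'=O(\lambda)$. Also $\mu'=2s\,{\rm d}\mu/{\rm d}\ln y=O(\lambda)$. Differentiating the exact expression (\ref{w}), we obtain
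\[
W'=(2-\mu)\theta(q-\theta)-\mu's-\mu\varepsilon'-Bu'=-(2-\mu)\theta+O(\lambda^{3/2})<0.
\]
Therefore, \emph{for sufficiently small $\lambda$, $w_\Lambda$ crosses $-1$ exactly once after $a_1$, from above, at}
\begin{equation}
a_c=\frac{2-\mu}{n\sqrt\gamma\,\big(\mu/\omega+3b^2/2\big)}\,\big[1+O(\sqrt\lambda)\big],\label{ac}
\end{equation}
where $\mu$ and $\gamma$ are evaluated at the crossing.

For $\alpha$ and $\beta$ of order unity, $\mu$ and $\gamma$ are extremely close to one from the present epoch on. Without interaction, Eq.~(\ref{ac}) then reduces to $a_c\simeq\omega/n$. For $n=2.7$ and $\omega>4\times10^4$ this leading term exceeds $10^4$. The interaction, rather than the scalar field, sets the epoch once $b^2\gg2/(3\omega)$.

\section{Conclusions}

The Brans-Dicke equations with ECNADE form a closed system, and we have determined its late-time behaviour for all admissible data. The area $y$ grows without bound, the conformal age converges, and ${\rm d}\ln\phi/{\rm d}\ln a$ tends to a positive number fixed by $\omega$ and $b$. The three possible fates are listed in Eq.~(\ref{main}). Logarithmic corrections to the entropy change none of the limits listed there. A power $\delta>1$ of the area does change them, and always produces a big rip.

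In Refs.~\cite{Sheykhi,LiuZhang,Karami} the phantom regime of the noninteracting model followed from the choice of an exponent. Here it follows from the field equations, with $w_\Lambda\to-\sqrt{1+4/(3\omega)}$. This confirms the qualitative conclusion of those works, although their power law is not an exact solution. It also rules out the final value $w_\Lambda=-1$ of Ref.~\cite{KS}. For the values of $\omega$ allowed by solar-system tests, however, Eq.~(\ref{ac}) places the crossing caused by the scalar field alone in the remote future. The interaction gives a universal final density ratio only below the critical strength, and Eq.~(\ref{coinc}) ties that ratio to the final EoS parameter.

Our results concern the homogeneous background in the Jordan frame. They do not cover closed universes that never satisfy (A3), or entropies that grow more slowly than the area. We have not studied perturbations or fitted the model to data, and convergence of the density ratio does not by itself explain its present value.

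\end{document}
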